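\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\newcommand{\Morrey}[1]{\Vert#1\Vert_{\mathcal{M}^1}}
\newcommand{\cur}[1]{[[#1]]}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal atomic decomposition of metric currents]{The optimal atomic decomposition of one-dimensional metric currents without boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
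We determine the best constant in the atomic decomposition of $1$-dimensional metric currents without boundary. In a complete geodesic space, and for every $\epsilon>0$, such a current is a limit of weighted sums of piecewise-geodesic closed curves whose total length is at most $1+\epsilon$ times its mass and whose Morrey norms are at most $4+4/\epsilon$. The previous bound, due to Chen, Goodman, Hernandez and Spector, was $C/\epsilon^2$ for $\epsilon<1$. There is no $\epsilon$ for which $4+4/\epsilon$ can be lowered, even for smooth Jordan curves in the plane. In proper spaces we also replace the limit by an exact integral over closed curves, with the same constants.
\end{abstract}

\maketitle

\section{Introduction}

An atomic decomposition comes with two constants. One bounds the size of the atoms, and the other bounds the sum of the coefficients in terms of the norm of the object being decomposed. The two compete, since a more restrictive class of atoms makes the decomposition less efficient. In this paper we find the exact relation between them for $1$-dimensional metric currents without boundary, where the atoms are closed curves obeying a ball growth condition.

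In $\R^n$ these currents are the divergence free vector measures. Hernandez and Spector \cite{HS} decomposed such measures into closed curves with bounded Morrey norms, and used this to prove optimal Lorentz estimates for elliptic systems with $L^1$ data. Chen, Goodman, Hernandez and Spector \cite[Theorem~1.1]{CGHS} extended the decomposition to complete, separable, geodesic metric spaces. They showed that for $0<\epsilon<1$ the coefficients can be made to sum to at most $1+\epsilon$ times the mass, using curves of Morrey norm at most $C/\epsilon^2$. Their theorem has since been applied to Hodge systems on compact manifolds \cite{GHS2}.

\subsection{Main results}

Let $E$ be a complete metric space which is geodesic, meaning that any two points are joined by a curve whose length is their distance. We write $\mathcal D^1(E)$ and $\mathcal M_1(E)$ for the metric $1$-forms and $1$-currents of Ambrosio and Kirchheim \cite{AK}, and $\partial T$, $\mu_T$, $\M(T)$ for the boundary, mass measure and mass of a current $T$. As in \cite{AK,PS}, mass measures are assumed to be tight, which is automatic when $E$ is separable. A Lipschitz curve $\gamma$ has a length $\ell(\gamma)$ and induces a current $\cur\gamma$. If $\gamma$ is parametrized by arc length, its Morrey norm is
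\[
\Morrey{\gamma}=\sup_{x\in E,\ r>0}\frac{|\{t\in[0,\ell(\gamma)]: d(\gamma(t),x)\le r\}|}{r}.
\]

\begin{theorem}\label{thm:main}
Let $E$ be a complete geodesic metric space, let $T\in\mathcal M_1(E)$ satisfy $\partial T=0$, and let $\epsilon>0$. Then there are piecewise-geodesic closed curves $\gamma_{i,k}$ and scalars $\lambda_{i,k}\ge0$, for $k\in\mathbb N$ and $1\le i\le N_k$, such that
\begin{gather}
T(\omega)=\lim_{k\to\infty}\sum_{i=1}^{N_k}\lambda_{i,k}\frac{\cur{\gamma_{i,k}}(\omega)}{\ell(\gamma_{i,k})}\quad\text{for all }\omega\in\mathcal D^1(E),\label{eq:limit}\\
\sum_{i=1}^{N_k}\lambda_{i,k}\le(1+\epsilon)\M(T)\quad\text{for all }k,\label{eq:mass}\\
\Morrey{\gamma_{i,k}}\le 4+\frac4\epsilon\quad\text{for all }i,k.\label{eq:morrey}
\end{gather}
\end{theorem}

By repeating sums and inserting zero coefficients one can arrange $N_k=k$, which is the form used in \cite{CGHS}. The bound \eqref{eq:morrey} is optimal for every $\epsilon$ and in every Euclidean space of dimension at least two.

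\begin{theorem}\label{thm:sharp}
Let $n\ge2$, $\epsilon>0$ and $K<4+4/\epsilon$. There is a smooth planar Jordan curve $\Gamma\subset\R^n$ with the following property. If $\gamma_{i,k}$ are closed Lipschitz curves in $\R^n$ with $\Morrey{\gamma_{i,k}}\le K$, and $\lambda_{i,k}\in\R$ are such that \eqref{eq:limit} holds for $T=\cur\Gamma$ and all smooth compactly supported $1$-forms $\omega$, then
\[
\liminf_{k\to\infty}\sum_{i=1}^{N_k}|\lambda_{i,k}|>(1+\epsilon)\M(T).
\]
\end{theorem}

Our last theorem removes the limit from \eqref{eq:limit}. Recall that $E$ is proper if its closed balls are compact.

\begin{theorem}\label{thm:exact}
Let $E$ be a complete, separable, geodesic metric space, and suppose that either
\begin{enumerate}
\item[(i)] $E$ is proper, $\epsilon>0$ and $K=4+4/\epsilon$; or
\item[(ii)] $0<\epsilon\le1$ and $K>4+4/\epsilon$.
\end{enumerate}
Then for every $T\in\mathcal M_1(E)$ with $\partial T=0$ there is a positive Borel measure $\lambda$ on $C([0,1];E)$, of total mass at most $(1+\epsilon)\M(T)$ and concentrated on non-constant closed Lipschitz curves with $\Morrey\gamma\le K$, such that
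\[
T(\omega)=\int\frac{\cur\gamma(\omega)}{\ell(\gamma)}\,d\lambda(\gamma)\quad\text{for all }\omega\in\mathcal D^1(E).
\]
\end{theorem}

We do not know whether properness can be dropped from (i).

\subsection{Discussion}

\subsubsection{The atoms of the decomposition}
The atoms $\cur{\gamma}/\ell(\gamma)$ in Theorem~\ref{thm:main} are of the kind considered in \cite{CGHS}, but the proof gives more information on their shape. Each $\gamma_{i,k}$ consists of one arc which is bi-Lipschitz with constant $1+2/\epsilon$, closed by one geodesic.

\subsubsection{Interpreting the constant}
Theorems~\ref{thm:main} and~\ref{thm:sharp} say that, in $\R^n$ with $n\ge2$, atoms of Morrey norm at most $K$ give a decomposition with mass constant $\Lambda$ if and only if
\[
\frac1\Lambda+\frac4K\le1 .
\]
In particular, a finite mass constant exists exactly when $K>4$. The choice $\Lambda=2$ made in \cite{GHS2} corresponds to $K=8$.

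The relation comes from a single cut. Suppose an arc is $\theta$ times as long as its chord, and no subarc has a larger ratio. The arc and its chord form a loop of Morrey norm at most $2\theta+2$. The length of this loop is $(\theta+1)/(\theta-1)$ times the length saved by taking the chord instead of the arc. Eliminating $\theta$ from $K=2\theta+2$ and $\Lambda=(\theta+1)/(\theta-1)$ gives equality above.

\subsubsection{A comparison with earlier work}
Smirnov \cite{Smirnov} decomposed divergence free measures into curves, and Paolini and Stepanov \cite{PS} did the same for metric currents. Their curves need not be closed. A representation by closed curves with no loss of mass exists in the plane \cite{BG}, with no control of Morrey norms, and fails in $\R^3$ \cite{Smirnov}. Approximation by closed curves was asserted by Bourgain and Brezis \cite{BB} and proved in \cite{GHS} for $\R^n$ and in \cite{CGHS} for metric spaces. A relative of these results is Jones's decomposition of planar domains with rectifiable boundary into Lipschitz domains of comparable total perimeter \cite{Jones}.

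We follow the plan of \cite{HS,CGHS}: approximate the current by closed curves, then perform surgery on each curve. The device of cutting off a shortest offending arc, and charging the cost to the decrease in length, is theirs. In \cite{CGHS} a second type of cut deals with accumulations of short edges, and it is responsible for the factor $\epsilon^{-2}$. We do not need it. Instead we use a straightening lemma, which is related to the bi-Lipschitz modifications of curves by shortcuts in \cite{PR,HVZ}. Our lower bound uses corrugations in the manner of Nash and Kuiper \cite{Nash,Kuiper}. We are not aware of an earlier lower bound for this problem.

\subsubsection{Overview of the proofs}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:surgery} proves two surgery lemmas with the sharp constant. The first covers every $\epsilon>0$ and leaves an error made of very small loops. The second covers $\epsilon\le1$ and leaves no error. Section~\ref{sec:currents} passes from currents to closed curves, and Section~\ref{sec:proofs} proves Theorems~\ref{thm:main} and~\ref{thm:exact}. Section~\ref{sec:sharp}, which can be read independently, proves Theorem~\ref{thm:sharp} by constructing a $1$-form that nearly calibrates a highly corrugated curve but is inefficient on every atom.

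\section{Preliminaries}\label{sec:prelim}

\subsection{Lipschitz curves and their currents}
A curve is a Lipschitz map $\gamma\colon[a,b]\to E$. Unless another parametrization is specified, we take $\gamma$ to be parametrized by arc length on $[0,\ell(\gamma)]$. We then write $\mu_\gamma$ for the image of Lebesgue measure under $\gamma$, so that $\Morrey\gamma=\sup\mu_\gamma(B_r(x))/r$, where $B_r(x)$ is the closed ball. Using open balls gives the same supremum.

An element of $\mathcal D^1(E)$ is a pair $\omega=(f,\pi)$ of Lipschitz functions with $f$ bounded. A current satisfies $|T(f,\pi)|\le\Lip(\pi)\int|f|\,d\mu_T$, and $\partial T=0$ means that $T(1,\pi)=0$ for all $\pi$. By \cite[Proposition~2.7]{AK},
\begin{equation}\label{eq:masssup}
\M(T)=\sup\Big\{\sum_p|T(f_p,\pi_p)|:\ \sum_p|f_p|\le1,\ \Lip(\pi_p)\le1\Big\}.
\end{equation}
The current of a curve is
\[
\cur\gamma(f,\pi)=\int_a^b(f\circ\gamma)\,d(\pi\circ\gamma),
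\]
and $\M(\cur\gamma)\le\ell(\gamma)$. Both $\cur\gamma$ and $\mu_\gamma$ are additive under concatenation, so the Morrey norm is subadditive. Constant curves have zero current, and we discard them whenever they occur in a decomposition.

We measure approximation errors with the norm
\[
\F(T)=\sup\{|T(f,\pi)|:\ \Vert f\Vert_\infty\le1,\ \Lip(f)\le1,\ \Lip(\pi)\le1\}.
\]
Clearly $\F\le\M$, and convergence in $\F$ implies convergence on every $\omega\in\mathcal D^1(E)$.

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item[(a)] If $\sigma$ is a closed curve, then $\F(\cur\sigma)\le\ell(\sigma)^2$.
\item[(b)] If $\gamma,\tilde\gamma\colon[0,1]\to E$ are curves with $\sup_td(\gamma(t),\tilde\gamma(t))\le\rho$, then
\[
\F(\cur\gamma-\cur{\tilde\gamma})\le(\ell(\gamma)+\ell(\tilde\gamma)+2)\rho .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), replace $f$ by $f-f(\sigma(0))$. This does not change $\cur\sigma(f,\pi)$, and the new function is bounded by $\ell(\sigma)$ on $\sigma$. For (b), write the difference as
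\[
\int_0^1(f\circ\gamma-f\circ\tilde\gamma)\,d(\pi\circ\gamma)+\int_0^1(f\circ\tilde\gamma)\,d(\pi\circ\gamma-\pi\circ\tilde\gamma).
\]
The first integral is at most $\rho\ell(\gamma)$ in absolute value. After integration by parts, the second is at most $2\rho+\rho\ell(\tilde\gamma)$.
\end{proof}

\subsection{Chord-arc curves and bows}

\begin{definition}
Let $w\ge1$. A curve $\gamma$ is \emph{$w$-chord-arc} if $\ell(\gamma|_{[s,t]})\le w\,d(\gamma(s),\gamma(t))$ for all $s\le t$. A \emph{geodesic} is a $1$-chord-arc curve, and a \emph{piecewise-geodesic} curve is a concatenation of finitely many geodesics. A \emph{$w$-bow} is a closed curve consisting of a $w$-chord-arc curve followed by a geodesic.
\end{definition}

\begin{lemma}\label{lem:bow}
A $w$-chord-arc curve has Morrey norm at most $2w$, and a $w$-bow has Morrey norm at most $2w+2$.
\end{lemma}

\begin{proof}
If $\gamma$ is $w$-chord-arc, then $\gamma^{-1}(B_r(x))$ has diameter at most $2wr$. The second assertion follows by subadditivity.
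\end{proof}

\subsection{The cut operation}
Let $\gamma$ be a closed curve and let $0\le s<t\le\ell(\gamma)$. Choose a geodesic $G$ from $\gamma(s)$ to $\gamma(t)$. \emph{Cutting $\gamma$ along $[s,t]$}, as in \cite{HS,CGHS}, produces two closed curves. The first, $\gamma'$, is $\gamma$ with $\gamma|_{[s,t]}$ replaced by $G$. The second, $g$, is $\gamma|_{[s,t]}$ followed by the reversal of $G$. Thus $\cur\gamma=\cur{\gamma'}+\cur g$. For $\theta>1$ we put
\[
\Lambda_\theta=\frac{\theta+1}{\theta-1}.
\]
Since $\ell(g)=t-s+\ell(G)$ and $\ell(\gamma)-\ell(\gamma')=t-s-\ell(G)$, we have
\begin{equation}\label{eq:cut}
t-s\ge\theta\,d(\gamma(s),\gamma(t))\quad\Longrightarrow\quad\ell(g)\le\Lambda_\theta\big(\ell(\gamma)-\ell(\gamma')\big).
\end{equation}
For $\theta=1+2/\epsilon$ we have $\Lambda_\theta=1+\epsilon$ and $2\theta+2=4+4/\epsilon$.

\section{The Surgery Lemmas}\label{sec:surgery}

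Theorem~\ref{thm:main} rests on the following lemma.

\begin{lemma}[Approximate surgery]\label{lem:approx}
Let $1<\theta<w$ and $\kappa>0$, and let $\gamma$ be a piecewise-geodesic closed curve. There are finitely many piecewise-geodesic $w$-bows $g_j$ such that
\[
\sum_j\ell(g_j)\le\Lambda_\theta\,\ell(\gamma)\qquad\text{and}\qquad\F\Big(\cur\gamma-\sum_j\cur{g_j}\Big)\le\kappa .
\]
\end{lemma}

When $\theta\ge3$ the error can be removed.

\begin{lemma}[Exact surgery]\label{lem:finite}
Let $\theta\ge3$, and let $\gamma$ be a closed curve which is a concatenation of finitely many $(\theta/3)$-chord-arc curves. There are finitely many closed curves $g_j$ such that
\[
\cur\gamma=\sum_j\cur{g_j},\qquad\sum_j\ell(g_j)\le\Lambda_\theta\,\ell(\gamma),\qquad\Morrey{g_j}\le2\theta+2 .
\]
If $\gamma$ is piecewise geodesic, then so are the $g_j$.
\end{lemma}

Taking $\theta=1+2/\epsilon$ with $0<\epsilon\le1$ improves the bound $C'/\epsilon^2$ in \cite[Corollary~3.2]{CGHS} to $4+4/\epsilon$. For Theorem~\ref{thm:exact} we also need a version for arbitrary curves, with an error of small mass.

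\begin{corollary}\label{cor:rect}
Let $\theta>3$ and $\kappa>0$, and let $\gamma$ be a closed curve. There are finitely many closed curves $g_j$ such that
\[
\M\Big(\cur\gamma-\sum_j\cur{g_j}\Big)\le\kappa,\qquad\sum_j\ell(g_j)\le\Lambda_\theta\,\ell(\gamma),\qquad\Morrey{g_j}\le2\theta+2 .
\]
\end{corollary}

\subsection{Straightening a curve}
Suppose that one may travel along a curve at unit cost, or take a geodesic shortcut at $w$ times its length. The next lemma says that a cheapest route exists and is $w$-chord-arc.

\begin{lemma}[Straightening]\label{lem:straight}
Let $\gamma$ be a curve of length $L$ and let $w>1$. There is an at most countable family of disjoint intervals $(s_i,t_i)\subset[0,L]$ with
\begin{equation}\label{eq:gap}
w\,d(\gamma(s_i),\gamma(t_i))<t_i-s_i
\end{equation}
such that replacing each $\gamma|_{[s_i,t_i]}$ by a geodesic with the same endpoints gives a $w$-chord-arc curve $\tilde\gamma$. Moreover
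\begin{equation}\label{eq:straight}
\ell(\tilde\gamma)\le L-\Big(1-\frac1w\Big)\sum_i(t_i-s_i),\qquad\cur\gamma-\cur{\tilde\gamma}=\sum_i\cur{\sigma_i},
\end{equation}
where $\sigma_i$ is a closed curve with $\ell(\sigma_i)\le2(t_i-s_i)$. If $\gamma$ is piecewise geodesic, then the family is finite and $\tilde\gamma$ is piecewise geodesic.
\end{lemma}

\begin{proof}
For $0\le s\le t\le L$ put
\[
c(s,t)=\min\{t-s,\ w\,d(\gamma(s),\gamma(t))\},\qquad\rho(s,t)=\inf\sum_jc(u_{j-1},u_j),
\]
where the infimum is over finite partitions $s=u_0\le\dots\le u_m=t$. Then
\begin{equation}\label{eq:rho}
d(\gamma(s),\gamma(t))\le\rho(s,t)\le c(s,t),\qquad\rho(s,t)\le\rho(s,u)+\rho(u,t)
\end{equation}
for $s\le u\le t$. The function $c$ is $w$-Lipschitz in each variable. Extending or truncating partitions shows that $\rho$ is too.

Call a set $A\subset[0,L]$ \emph{additive} if $0,L\in A$ and $\rho(0,s)+\rho(s,t)=\rho(0,t)$ for all $s\le t$ in $A$. The set $\{0,L\}$ is additive, so by Zorn's lemma there is a maximal additive set $A$. It is closed because $\rho$ is continuous. Let $(s_i,t_i)$ be the components of $[0,L]\setminus A$, and fix one of them, $(s,t)$. We claim that
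\begin{equation}\label{eq:strict}
\rho(s,u)+\rho(u,t)>\rho(s,t)\quad\text{for all }u\in(s,t).
\end{equation}
If equality held for some $u$, then for all $a\le s$ and $b\ge t$ in $A$ we would have
\begin{align*}
\rho(0,b)&\le\rho(0,u)+\rho(u,b)\le\rho(0,a)+\rho(a,u)+\rho(u,b)\\
&\le\rho(0,a)+\rho(a,s)+\rho(s,t)+\rho(t,b)=\rho(0,b).
\end{align*}
Equality would then hold throughout, making $A\cup\{u\}$ additive. This proves \eqref{eq:strict}.

Let $0<\kappa<(t-s)/2$. By \eqref{eq:strict} and compactness, a partition of $[s,t]$ whose cost is close enough to $\rho(s,t)$ has no point in $[s+\kappa,t-\kappa]$. One of its steps therefore costs at least $c(s,t)-2w\kappa$. Letting $\kappa\to0$ gives $\rho(s,t)=c(s,t)$. Also $\rho(s,t)<t-s$, by \eqref{eq:rho} and \eqref{eq:strict}. Hence
\[
\rho(s_i,t_i)=w\,d(\gamma(s_i),\gamma(t_i))<t_i-s_i\quad\text{for all }i,
\]
which includes \eqref{eq:gap}.

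Parametrize $\tilde\gamma$ on $[0,L]$ so that it agrees with $\gamma$ on $A$ and has constant speed on each $[s_i,t_i]$. It is then $1$-Lipschitz. Let $\psi\colon[0,L]\to\R$ equal $\rho(0,\cdot)$ on $A$ and be affine on each $[s_i,t_i]$. For $u\le v$ we have
\begin{align*}
\psi(v)-\psi(u)&=w\,d(\tilde\gamma(u),\tilde\gamma(v))&&\text{if }u,v\in[s_i,t_i],\\
d(\tilde\gamma(u),\tilde\gamma(v))\le\psi(v)-\psi(u)&\le w\,d(\tilde\gamma(u),\tilde\gamma(v))&&\text{if }u,v\in A.
\end{align*}
By the triangle inequality, $d(\tilde\gamma(u),\tilde\gamma(v))\le\psi(v)-\psi(u)$ for all $u\le v$. Hence $\ell(\tilde\gamma|_{[u,v]})\le\psi(v)-\psi(u)$. Given $u\le v$, let $s=\max(A\cap[0,u])$ and $t=\min(A\cap[v,L])$. Then
\begin{align*}
\psi(t)-\psi(s)&\le w\,d(\tilde\gamma(s),\tilde\gamma(t))\\
&\le\big(\psi(u)-\psi(s)\big)+w\,d(\tilde\gamma(u),\tilde\gamma(v))+\big(\psi(t)-\psi(v)\big).
\end{align*}
Thus $\psi(v)-\psi(u)\le w\,d(\tilde\gamma(u),\tilde\gamma(v))$, and $\tilde\gamma$ is $w$-chord-arc.

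The length bound in \eqref{eq:straight} holds because $\tilde\gamma$ has speed at most $1/w$ on each $(s_i,t_i)$. Let $\sigma_i$ be $\gamma|_{[s_i,t_i]}$ followed by the reversal of $\tilde\gamma|_{[s_i,t_i]}$. For every Lipschitz $\pi$, the derivatives of $\pi\circ\gamma$ and $\pi\circ\tilde\gamma$ agree almost everywhere on $A$, which gives the identity in \eqref{eq:straight}. Finally, if $\gamma$ is piecewise geodesic, \eqref{eq:gap} forces each $(s_i,t_i)$ to contain one of its finitely many vertices.
\end{proof}

\subsection{Proof of the approximate surgery lemma}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Fix $h>0$ and put $\gamma^{(0)}=\gamma$. Suppose that the piecewise-geodesic closed curve $\beta=\gamma^{(j-1)}$ has been constructed. If $\ell(\beta)<h$, stop. Otherwise, the compact set of pairs $s\le t$ with
\[
t-s\ge\theta\,d(\beta(s),\beta(t))+h
\]
contains $(0,\ell(\beta))$. Choose such a pair with $t-s$ minimal, and cut $\beta$ along $[s,t]$. This gives the next curve $\gamma^{(j)}$ and a closed curve $g_j^0$, which consists of $\alpha_j=\beta|_{[s,t]}$ and a geodesic. By minimality and continuity,
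\begin{equation}\label{eq:coarse}
v-u\le\theta\,d(\alpha_j(u),\alpha_j(v))+h\quad\text{for all }0\le u\le v\le\ell(\alpha_j).
\end{equation}
Each cut shortens the curve by at least $h$, so the procedure stops at some $\gamma^{(N)}$. Summing \eqref{eq:cut} over the cuts, we get
\[
\cur\gamma=\cur{\gamma^{(N)}}+\sum_{j=1}^N\cur{g_j^0},\qquad\sum_{j=1}^N\ell(g_j^0)\le\Lambda_\theta\,\ell(\gamma),\qquad\ell(\gamma^{(N)})<h.
\]

Now apply Lemma~\ref{lem:straight} to $\alpha_j$, and let $g_j$ be $g_j^0$ with $\alpha_j$ replaced by $\tilde\alpha_j$. This is a piecewise-geodesic $w$-bow, and $\ell(g_j)\le\ell(g_j^0)$. By \eqref{eq:gap} and \eqref{eq:coarse}, each replaced interval satisfies $t_i-s_i\le\frac\theta w(t_i-s_i)+h$. Its length is therefore at most $H=hw/(w-\theta)$. Lemma~\ref{lem:F}(a) and \eqref{eq:straight} give
\[
\F(\cur{g_j^0}-\cur{g_j})\le\sum_i4(t_i-s_i)^2\le4H\,\ell(g_j^0).
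\]
Consequently $\F(\cur\gamma-\sum_j\cur{g_j})\le h^2+4H\Lambda_\theta\,\ell(\gamma)$, which is at most $\kappa$ for small $h$.
\end{proof}

\subsection{Proof of the exact surgery lemma}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Let $0=u_0<\dots<u_m=\ell(\gamma)$ divide $\gamma$ into $(\theta/3)$-chord-arc pieces. We use induction on $m$. If $\Morrey\gamma\le2\theta$ there is nothing to prove, and by Lemma~\ref{lem:bow} this includes the case $m\le3$. Otherwise let
\[
t=\sup\{u:\Morrey{\gamma|_{[0,u]}}\le2\theta\}.
\]
The length of $\gamma|_{[0,u]}$ inside a fixed ball is continuous in $u$. Hence $\Morrey{\gamma|_{[0,t]}}\le2\theta$, and so $t<\ell(\gamma)$.

Take $v_k>t$ with $v_k\to t$. There are balls $B_{r_k}(x_k)$ for which the compact sets $A_k=\{u\le v_k:\gamma(u)\in B_{r_k}(x_k)\}$ have measure greater than $2\theta r_k$. Put $s_k=\min A_k$ and $t_k=\max A_k$. Then $t<t_k\le v_k$ and
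\[
t_k-s_k>2\theta r_k\ge\theta\,d(\gamma(s_k),\gamma(t_k)).
\]
Since $\Morrey{\gamma|_{[s_k,t_k]}}>2\theta$, the interval $(s_k,t_k)$ contains at least three of the points $u_i$. Pass to a subsequence along which these three points do not change and $s_k\to s$. Then $[s,t]$ contains three of the $u_i$, and $t-s\ge\theta\,d(\gamma(s),\gamma(t))$.

Cut $\gamma$ along $[s,t]$ to obtain $\gamma'$ and $g$. We have
\[
\Morrey g\le\Morrey{\gamma|_{[0,t]}}+2\le2\theta+2 .
\]
The cut removes at least three division points and creates at most two, so $\gamma'$ consists of at most $m-1$ pieces which are $(\theta/3)$-chord-arc. Apply the inductive hypothesis to $\gamma'$ and add $g$ to the resulting family. By \eqref{eq:cut}, the total length is at most $\Lambda_\theta\ell(\gamma')+\Lambda_\theta(\ell(\gamma)-\ell(\gamma'))$. The last assertion holds because cuts preserve the class of piecewise-geodesic curves.
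\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rect}]
Let $w=\theta/3>1$ and $\kappa'>0$. Choose a finite partition with $\sum_jd(\gamma(u_{j-1}),\gamma(u_j))\ge\ell(\gamma)-\kappa'$, and apply Lemma~\ref{lem:straight} to each of its pieces. The resulting closed curve $\tilde\gamma$ still passes through the points $\gamma(u_j)$ in order, so $\ell(\gamma)-\kappa'\le\ell(\tilde\gamma)\le\ell(\gamma)$. By \eqref{eq:straight}, the replaced intervals have total length at most $\kappa'w/(w-1)$, and so $\M(\cur\gamma-\cur{\tilde\gamma})\le2\kappa'w/(w-1)$. Take $\kappa'$ small and apply Lemma~\ref{lem:finite} to $\tilde\gamma$.
\end{proof}

\section{From currents without boundary to closed curves}\label{sec:currents}

We use the following theorem of Paolini and Stepanov. It is \cite[Theorem~3.1]{PS}, with the curves parametrized at constant speed as in \cite[Corollary~4.1]{PS}.

\begin{theorem}[Paolini--Stepanov]\label{thm:PS}
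Let $E$ be complete and let $T\in\mathcal M_1(E)$ satisfy $\partial T=0$. There is a finite positive Borel measure $\eta$ on $C([0,1];E)$, concentrated on constant speed curves of length $1$ lying in $\spt\mu_T$, such that $T(\omega)=\int\cur\gamma(\omega)\,d\eta(\gamma)$ for all $\omega\in\mathcal D^1(E)$. Both $\gamma\mapsto\gamma(0)$ and $\gamma\mapsto\gamma(1)$ push $\eta$ forward to $\mu_T$.
\end{theorem}

As observed in \cite{BB,GHS,CGHS}, long curves can be closed at small relative cost. Write $D(\gamma)=d(\gamma(0),\gamma(1))$, and let $Z_l\subset C([0,1];E)$ be the Borel set of $l$-Lipschitz curves of length $l$.

\begin{lemma}\label{lem:long}
Let $\partial T=0$ and $\kappa>0$. There are $l>0$ and a finite positive Borel measure $\eta$, concentrated on the curves of $Z_l$ lying in $\spt\mu_T$, such that
\[
T=\int\cur\gamma\,d\eta(\gamma),\qquad l\,\eta(Z_l)=\M(T),\qquad\int D\,d\eta\le\kappa .
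\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:PS} in the metric $d/l$, for which the mass measure of $T$ is $\mu_T/l$. This gives the first two assertions. Fix $x_0\in E$. Since $D(\gamma)\le\min\{l,d(\gamma(0),x_0)\}+\min\{l,d(\gamma(1),x_0)\}$, we have
\[
\int D\,d\eta\le2\int_E\min\{1,d(x,x_0)/l\}\,d\mu_T(x).
\]
The right-hand side tends to $0$ as $l\to\infty$.
\end{proof}

The next statement is a version of the approximation by closed curves in \cite[Section~4]{CGHS}, with convergence in the norm $\F$.

\begin{proposition}\label{prop:poly}
Let $E$ be complete and geodesic, let $\partial T=0$, and let $\kappa>0$. There are finitely many piecewise-geodesic closed curves $\sigma_i$ and scalars $c_i\ge0$ such that
\[
\F\Big(T-\sum_ic_i\cur{\sigma_i}\Big)\le2\kappa,\qquad\sum_ic_i\,\ell(\sigma_i)\le\M(T)+2\kappa .
\]
\end{proposition}

\begin{proof}
Take $l$ and $\eta$ from Lemma~\ref{lem:long}, and let $\rho>0$. Implied constants below depend only on $l$ and $\M(T)$. As $\spt\mu_T$ is separable, so is $C([0,1];\spt\mu_T)$. Hence there are finitely many disjoint non-empty Borel sets $A_i\subset Z_l$, of diameter at most $\rho$ in the uniform metric, which cover $Z_l$ up to $\eta$-measure $\rho$. Choose $\gamma_i\in A_i$ and put $c_i=\eta(A_i)$. By Lemma~\ref{lem:F}(b),
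\[
\F\Big(T-\sum_ic_i\cur{\gamma_i}\Big)=O(\rho),\qquad\sum_ic_iD(\gamma_i)\le\kappa+O(\rho).
\]
Divide $\gamma_i$ into arcs of length at most $\rho$ and replace each arc by a geodesic. The new curve has length at most $l$ and is uniformly within $2\rho$ of $\gamma_i$, so the current changes by $O(\rho)$ in $\F$. Close it with a geodesic to obtain $\sigma_i$. This adds $D(\gamma_i)$ to the length and changes the current by at most $D(\gamma_i)$ in mass. Since $\sum_ic_il\le\M(T)$, the proposition follows for small $\rho$.
\end{proof}

\section{Proofs of the decomposition theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $T\ne0$. Let $w=1+2/\epsilon$, and choose $\theta_k\in(1,w)$ with $\theta_k\to w$. Apply Proposition~\ref{prop:poly} with $\kappa=1/k$. Then apply Lemma~\ref{lem:approx}, with $\theta=\theta_k$ and a sufficiently small error, to each of the resulting curves. We obtain finite sums $S_k=\sum_ic_{i,k}\cur{\gamma_{i,k}}$ of piecewise-geodesic $w$-bows, with $c_{i,k}\ge0$, such that $\F(T-S_k)\le3/k$ and
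\[
\sum_ic_{i,k}\,\ell(\gamma_{i,k})\le m_k:=\Lambda_{\theta_k}\big(\M(T)+2/k\big).
\]
Since $\Lambda_w=1+\epsilon$, the numbers $b_k=(1+\epsilon)\M(T)/m_k$ tend to $1$. The coefficients $\lambda_{i,k}=b_kc_{i,k}\ell(\gamma_{i,k})$ therefore satisfy \eqref{eq:limit} and \eqref{eq:mass}. Lemma~\ref{lem:bow} gives \eqref{eq:morrey}, because $2w+2=4+4/\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact} in case (i)]
Let $X$ be the set of pairs $(\gamma,L)\in C([0,1];E)\times(0,\infty)$ such that $\gamma$ is closed and $L$-Lipschitz, and
\begin{equation}\label{eq:X}
L\,|\{t:d(\gamma(t),x)<r\}|\le Kr\quad\text{for all }x\in E,\ r>0 .
\end{equation}
By Fatou's lemma, $X$ is closed in this product. Fix $x_0\in E$. By the Arzel\`a--Ascoli theorem, the subsets of $X$ defined by $1/R\le L\le R$ and $d(\gamma(0),x_0)\le R$ are compact. Their interiors cover $X$, so $X$ is locally compact and $\sigma$-compact.

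For $\omega=(f,\pi)$ put $a_\omega(\gamma,L)=\cur\gamma(\omega)/L$. This function is bounded by $\Vert f\Vert_\infty\Lip(\pi)$, and it is continuous on $X$ by Lemma~\ref{lem:F}(b). Suppose that $f(x)=0$ whenever $d(x,x_0)\ge r$. Lemma~\ref{lem:F}(a) and \eqref{eq:X} then give
\[
|a_\omega(\gamma,L)|\le C_\omega\min\{L,\ Kr/L\},
\]
and $a_\omega(\gamma,L)=0$ if $d(\gamma(0),x_0)>r+L$. Thus $a_\omega\in C_0(X)$.

Parametrize the curves of Theorem~\ref{thm:main} at constant speed on $[0,1]$. The measures $\nu_k=\sum_i\lambda_{i,k}\delta_{(\gamma_{i,k},\ell(\gamma_{i,k}))}$ on $X$ have a weak-star limit point $\nu\ge0$, with $\nu(X)\le(1+\epsilon)\M(T)$. By \eqref{eq:limit}, $T(\omega)=\int a_\omega\,d\nu$ whenever $f$ has bounded support. Multiplying $f$ by Lipschitz cutoffs and using dominated convergence extends this to every $\omega$.

If $(\gamma,L)\in X$, then $\ell(\gamma)\le L$, and \eqref{eq:X} implies $\Morrey\gamma\le K$. So we may take for $\lambda$ the image of $(\ell(\gamma)/L)\,\nu$ under $(\gamma,L)\mapsto\gamma$.
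\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact} in case (ii)]
Put $\theta=K/2-1$, so that $\theta>3$ and $\Lambda_\theta<1+\epsilon$. Choose $0<\tau<1/2$ with
\begin{equation}\label{eq:tau}
\Lambda_\theta\frac{1+\tau}{1-2\tau}\le1+\epsilon .
\end{equation}
Assume $T\ne0$, and take $l$ and $\eta$ from Lemma~\ref{lem:long} with $\kappa=\tau\M(T)$. Close a curve $\gamma\in Z_l$ with a geodesic and apply Corollary~\ref{cor:rect}. This gives non-constant closed curves $g_1,\dots,g_N\colon[0,1]\to E$, with $N\ge0$, such that
\begin{equation}\label{eq:tuple}
\begin{gathered}
\Morrey{g_j}\le K,\qquad\sum_j\ell(g_j)\le\Lambda_\theta(l+D(\gamma)),\\
\M\Big(\cur\gamma-\sum_j\cur{g_j}\Big)\le D(\gamma)+\tau l .
\end{gathered}
\end{equation}

We check that the $g_j$ can be chosen measurably. The Lipschitz constant, the length, and the length inside an open ball are lower semicontinuous under uniform convergence, and hence so is the Morrey norm. On tuples of bounded total length, the mass in \eqref{eq:tuple} is lower semicontinuous by Lemma~\ref{lem:F}(b) and \eqref{eq:masssup}. The tuples $(\gamma,g_1,\dots,g_N)$ as above therefore form a Borel subset of the Polish space $\bigsqcup_NC([0,1];E)^{N+1}$, and this subset projects onto $Z_l$. The Jankov--von Neumann theorem \cite[Theorem~18.1]{Kechris} states that such a projection has a universally measurable right inverse. Denote it by $\gamma\mapsto(\gamma,g_1(\gamma),g_2(\gamma),\dots)$ and define
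\[
\lambda_1=\int\sum_j\ell(g_j(\gamma))\,\delta_{g_j(\gamma)}\,d\eta(\gamma),\qquad T_1=T-\int\frac{\cur g}{\ell(g)}\,d\lambda_1(g).
\]
The measure $\lambda_1$ has total mass at most $\Lambda_\theta(1+\tau)\M(T)$. By dominated convergence, $T_1$ is a metric current with $\partial T_1=0$. Since $T_1=\int(\cur\gamma-\sum_j\cur{g_j(\gamma)})\,d\eta$, \eqref{eq:masssup} and \eqref{eq:tuple} give $\M(T_1)\le2\tau\M(T)$.

Repeat the construction with $T_1$ in place of $T$, and continue in this way. We obtain measures $\lambda_k$ of total mass at most $\Lambda_\theta(1+\tau)(2\tau)^{k-1}\M(T)$, and remainders with $\M(T_k)\le(2\tau)^k\M(T)$. By \eqref{eq:tau}, $\lambda=\sum_k\lambda_k$ has the required properties.
\end{proof}

\section{Sharpness of the constant}\label{sec:sharp}

In this section $E=\R^n$ with $n\ge2$, and planar means contained in $\R^2\times\{0\}$. For a closed curve $\sigma$, let $\rad(\sigma)$ be the radius of the smallest closed ball containing it. Then
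\begin{equation}\label{eq:rad}
4\rad(\sigma)\le\ell(\sigma)\le\Morrey\sigma\rad(\sigma).
\end{equation}
The second inequality is immediate. For the first, take points $a,b$ dividing $\sigma$ into two arcs of equal length. Every $x$ on $\sigma$ satisfies $|x-\frac{a+b}2|\le\frac12(|x-a|+|x-b|)\le\frac14\ell(\sigma)$.

We will deduce Theorem~\ref{thm:sharp} from the following proposition.

\begin{proposition}\label{prop:form}
Let $0<\delta<1$. There are a smooth oriented planar Jordan curve $\Gamma$ and a smooth compactly supported $1$-form $\omega$ on $\R^n$ such that
\[
\int_\Gamma\omega\ge(1-\delta)\ell(\Gamma),
\]
while every closed curve $\sigma$ in $\R^n$ satisfies
\[
\int_\sigma\omega\le(1+3\delta)\ell(\sigma)-4\rad(\sigma).
\]
\end{proposition}

The curve is obtained by corrugating a circle many times, at widely separated scales. Each corrugation comes with a map that flattens it again, and with a small $1$-form whose integral along a curve is controlled by the length that this map removes.

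\subsection{One corrugation}

\begin{lemma}\label{lem:retract}
Let $\Gamma\subset\R^n$ be a smooth Jordan curve and let $\kappa>0$. There is a smooth map $P\colon\R^n\to\R^n$ with $\Lip(P)\le1+\kappa$ and $|P(x)-x|\le\kappa$ for all $x$, which is the identity outside a compact set and is the nearest point projection onto $\Gamma$ in a neighbourhood of $\Gamma$.
\end{lemma}

\begin{proof}
The nearest point projection $p$ is smooth near $\Gamma$, and at points of $\Gamma$ its differential is the orthogonal projection onto the tangent line. Choose $0<\rho\le\kappa$ so that $p$ is smooth and $\Vert Dp\Vert\le1+\kappa/2$ on $\{\dist(\cdot,\Gamma)<\rho\}$. Because $\int_0^{\rho/2}dt/t=\infty$, there is a smooth $\chi\colon[0,\infty)\to[0,1]$ which equals $1$ near $0$, vanishes on $[\rho/2,\infty)$, and satisfies $|t\chi'(t)|\le\kappa/2$. With $t(x)=\dist(x,\Gamma)$, set $P(x)=x+\chi(t(x))(p(x)-x)$. Then
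\[
DP=(1-\chi)I+\chi\,Dp+\chi'(t)\,(p(x)-x)\otimes\nabla t
\]
has norm at most $1+\kappa$. The other properties are clear.
\end{proof}

\begin{lemma}\label{lem:corr}
Let $\Gamma$ be a smooth oriented planar Jordan curve, and let $\delta,\kappa\in(0,1)$. There are a smooth oriented planar Jordan curve $\Gamma'$, a smooth map $R\colon\R^n\to\R^n$ equal to the identity outside a compact set, and a smooth compactly supported $1$-form $\beta$ such that
\begin{enumerate}
\item[(a)] $\Lip(R)\le1+\kappa$, $|R(x)-x|\le\kappa$ for all $x$, and $R$ restricts to an orientation-preserving diffeomorphism of $\Gamma'$ onto $\Gamma$;
\item[(b)] $\ell(\Gamma')\ge(1+\delta/5)\ell(\Gamma)$ and $\int_{\Gamma'}\beta=\ell(\Gamma')-\ell(\Gamma)$;
\item[(c)] every curve $\sigma$ satisfies
\[
\int_\sigma\beta\le\delta\,\ell(\sigma)\qquad\text{and}\qquad\int_\sigma\beta\le(1+\kappa)\ell(\sigma)-\ell(R\circ\sigma).
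\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa'=\kappa/3$, so that $(1+\kappa')^2\le1+\kappa$. Let $P$ be given by Lemma~\ref{lem:retract} for $\Gamma$ and $\kappa'$. Parametrize $\Gamma$ by arc length $s\in\R/L\mathbb Z$, and let $\nu(s)$ be a smooth unit normal in the plane. For large $M\in(2\pi/L)\mathbb N$ define
\[
\Gamma'(s)=\Gamma(s)+\frac{\sqrt\delta}{M}\sin(Ms)\,\nu(s).
\]
If $M$ is large, then $P(\Gamma'(s))=\Gamma(s)$, so $\Gamma'$ is a smooth Jordan curve. Its speed is $v(s)=\sqrt{1+\delta\cos^2(Ms)}+O(1/M)$, uniformly in $s$. For $0\le x\le1$ we have $1+(\sqrt2-1)x\le\sqrt{1+x}\le1+x/2$, and $(\sqrt2-1)/2>1/5$. Hence we can fix $M$ so large that
\begin{equation}\label{eq:speed}
\ell(\Gamma')\ge\Big(1+\frac\delta5\Big)L,\qquad\frac{|v-1|}{v}\le\frac{2\delta}3,\qquad\frac{1+|v-1|}{v}\le1+\kappa' .
\end{equation}

Next let $P'$ be given by Lemma~\ref{lem:retract} for $\Gamma'$ and $\kappa'$, and set $R=P\circ P'$. Then (a) holds. On an open neighbourhood $U$ of $\Gamma'$ we have $P'=\Gamma'\circ S$, where $S\colon U\to\R/L\mathbb Z$ is smooth and $S(\Gamma'(s))=s$. In particular $R=\Gamma\circ S$ on $U$. Choose a smooth $\phi\colon\R^n\to[0,1]$ with compact support in $U$ and $\phi=1$ on $\Gamma'$, and define
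\[
\beta=\phi\,(v\circ S-1)\,dS .
\]
Then $\int_{\Gamma'}\beta=\int_0^L(v-1)\,ds$, which proves (b).

At a point of $U$, every vector $\xi$ satisfies
\[
|DR\,\xi|=|dS(\xi)|=\frac{|DP'\xi|}{v\circ S}\le\frac{(1+\kappa')|\xi|}{v\circ S}.
\]
Together with \eqref{eq:speed}, this gives
\[
|\beta(\xi)|\le\delta|\xi|,\qquad|\beta(\xi)|+|DR\,\xi|\le(1+\kappa)|\xi| .
\]
Both inequalities also hold outside $U$, where $\beta=0$. Integrating them along $\sigma$ proves (c).
\end{proof}

\subsection{Iteration and proof of the lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:form}]
We construct smooth oriented planar Jordan curves $\Gamma_k$, smooth compactly supported $1$-forms $\omega_k$, and numbers $0\le a_k<3\delta$ such that
\begin{gather}
\ell(\Gamma_k)\ge2\pi(1+\delta/5)^k,\qquad\int_{\Gamma_k}\omega_k=\ell(\Gamma_k)-2\pi,\label{eq:ind1}\\
\int_\sigma\omega_k\le(1+a_k)\ell(\sigma)-4\rad(\sigma)\quad\text{for every closed curve }\sigma.\label{eq:ind2}
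\end{gather}
The proposition then follows by taking $\Gamma=\Gamma_k$ and $\omega=\omega_k$ with $(1+\delta/5)^{-k}\le\delta$.

Let $\Gamma_0$ be the unit circle, $\omega_0=0$ and $a_0=0$. Here \eqref{eq:ind2} is the first inequality in \eqref{eq:rad}. Suppose that $\Gamma_k$, $\omega_k$ and $a_k$ have been constructed. As in Lemma~\ref{lem:F}(a), there is a constant $C_k$ such that $|\int_\sigma\omega_k|\le C_k\ell(\sigma)^2$ for all closed $\sigma$. Choose $\rho>0$ with $4C_k\rho\le\delta$. Then choose $\kappa\in(0,1)$ so small that
\[
a_{k+1}:=\max\Big\{2\delta,\ (1+a_k)(1+\kappa)-1+\frac{4\kappa}\rho\Big\}<3\delta .
\]
Apply Lemma~\ref{lem:corr} to $\Gamma_k$ with this $\kappa$, and set
\[
\Gamma_{k+1}=\Gamma_k',\qquad\omega_{k+1}=R^*\omega_k+\beta .
\]
Parts (a) and (b) of that lemma give \eqref{eq:ind1} for $k+1$.

To prove \eqref{eq:ind2} for $k+1$, let $\sigma$ be a closed curve and write
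\[
\int_\sigma\omega_{k+1}=\int_{R\circ\sigma}\omega_k+\int_\sigma\beta .
\]
Suppose first that $\ell(\sigma)\le\rho$. Since $\ell(R\circ\sigma)\le2\ell(\sigma)$, the first inequality in (c) and \eqref{eq:rad} give
\[
\int_\sigma\omega_{k+1}\le4C_k\ell(\sigma)^2+\delta\ell(\sigma)\le2\delta\ell(\sigma)\le(1+2\delta)\ell(\sigma)-4\rad(\sigma).
\]
Suppose next that $\ell(\sigma)>\rho$. By (a) we have $\rad(R\circ\sigma)\ge\rad(\sigma)-\kappa$. Applying \eqref{eq:ind2} to $R\circ\sigma$ and using the second inequality in (c), we obtain
\begin{align*}
\int_\sigma\omega_{k+1}&\le(1+a_k)\ell(R\circ\sigma)-4\rad(\sigma)+4\kappa+(1+\kappa)\ell(\sigma)-\ell(R\circ\sigma)\\
&\le\Big((1+a_k)(1+\kappa)+\frac{4\kappa}\rho\Big)\ell(\sigma)-4\rad(\sigma).
\end{align*}
In both cases \eqref{eq:ind2} holds with $a_{k+1}$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
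Increasing $K$ if necessary, we may assume $4<K<4+4/\epsilon$. Then $(1-4/K)^{-1}>1+\epsilon$, so there is $\delta\in(0,1)$ with
\[
\frac{1-\delta}{1+3\delta-4/K}>1+\epsilon .
\]
Let $\Gamma$ and $\omega$ be given by Proposition~\ref{prop:form}. If $\sigma$ is a closed curve with $\Morrey\sigma\le K$, then $\rad(\sigma)\ge\ell(\sigma)/K$ by \eqref{eq:rad}. Applying the proposition to $\sigma$ and to its reversal, we find
\[
\Big|\int_\sigma\omega\Big|\le\Big(1+3\delta-\frac4K\Big)\ell(\sigma).
\]
Testing \eqref{eq:limit} against $\omega$ therefore yields
\[
(1-\delta)\ell(\Gamma)\le\int_\Gamma\omega\le\Big(1+3\delta-\frac4K\Big)\liminf_{k\to\infty}\sum_{i=1}^{N_k}|\lambda_{i,k}| .
\]
Since $\M(\cur\Gamma)\le\ell(\Gamma)$, the theorem follows.
\end{proof}

Integrating the same inequality for $\omega$ against $\lambda$ shows that the value $4+4/\epsilon$ in Theorem~\ref{thm:exact} cannot be lowered either.

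\end{document}
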